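# A countable menu of strategies: an elementary proof of the Jiao–Pham decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiao and Pham showed that optimal investment with counterparty risk splits into an after-default problem and a before-default problem. Their proof rests on a measurable selection theorem. We show that one fixed sequence of strategies computes the after-default value for every default time, capital, default density and utility function. This follows from Fatou's lemma, and the decomposition then follows by taking the first $\varepsilon$-optimal term of the sequence. A supplement gives a short proof of their BSDE theorem for power utility, with one hypothesis removed.

## 1. Known results and what is new

The main theorem of Jiao and Pham [JP, Theorem 3.1] is the decomposition (3) below. Theorem numbers refer to the arXiv version.

One inequality follows by conditioning. For the other, they choose an $\varepsilon$-optimal after-default control for each scenario $\omega$ and default time $\theta$. They then assemble these controls by citing measurable selection [W].

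That step is one sentence in print, but it contains the difficulty. Carried out in the standard way (see [ET]), it requires:

1. a suitable space of controls, and a version of the conditional utility jointly measurable in $\omega$, $\theta$ and the control;
2. identification of the essential supremum with the pointwise supremum of that version;
3. a selection theorem, based on the theory of analytic sets;
4. conversion of the control-valued selector into a predictable process.

Later work follows the same route. Pham [P] treats several defaults, with nonnegative gains and control spaces assumed separable for the purpose of measurable selection. Bayraktar and Zhou [BZ] adapt his proof to controller–stopper problems. Hillairet and Jiao [HJ] use Beneš's selection lemma in an insider version. Bouchard and Touzi [BT] avoid selection in Markov problems, but they use semicontinuity in the initial data, whereas the dependence on $(\omega,\theta)$ here is merely measurable. I know of no earlier proof of the decomposition that avoids a selection theorem.

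**What is new.** The one-paragraph proof of Lemma 2 makes steps 1–4 unnecessary. The resulting proof, in Section 3, uses no selection theorem, duality, dynamic programming principle, or existence of optimizers. It covers every utility in [JP], including those unbounded above and below, and it allows the global value to be infinite. Smoothness, strict concavity and the Inada conditions are not needed.

The ingredients are familiar. Countable dense sets of controls appear in Krylov [K]. Keeping a cash reserve so that Fatou's lemma applies is a standard device in utility maximization; see, for example, [M]. Identity (6) and the easy inequality are from [JP]. The contribution is that density and a cash reserve together give a single sequence that works for all $\theta$.

## 2. Setting and statement

### The model

Let $W$ be a Brownian motion on $[0,T]$ with augmented filtration $(\mathcal F_t)$ and predictable $\sigma$-field $\mathcal P$. A *family* is a $\mathcal P\otimes\mathcal B([0,T])$-measurable function $f_t(\theta)$, considered for $t>\theta$.

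The default time $\tau$ has a jointly measurable conditional density $\alpha(\theta)>0$ given $\mathcal F_T$, with $E\alpha(\theta)<\infty$. Thus
$$E\,\Phi(\tau)=E\int_0^\infty \Phi(\theta)\alpha(\theta)\,d\theta \tag{1}$$
for every $\mathcal F_T\otimes\mathcal B$-measurable $\Phi\ge0$. Put $G=P(\tau>T\mid\mathcal F_T)>0$.

Let $\mathcal H$ be the set of predictable $h$ with $\int_0^T h_t^2\,dt<\infty$ a.s. Cash earns no interest, and the stock behaves as follows.

- Before default it has drift $\mu$ and volatility $\sigma>0$, with $\sigma,\ \mu/\sigma\in\mathcal H$.
- At default it loses a predictable fraction $\gamma\in[0,1)$.
- After default at $\theta$, its drift and volatility are families $\mu^d(\theta)$ and $\sigma^d(\theta)>0$. For each $\theta$, both $\sigma^d(\theta)$ and $\lambda(\theta)=\mu^d(\theta)/\sigma^d(\theta)$ are a.s. square integrable on $(\theta,T]$.

A *strategy* is a pair $(\nu,\pi)\in\mathcal A_{\mathbb F}\times\mathcal A_d$, giving the proportions of wealth held in the stock before and after default. Here $\mathcal A_{\mathbb F}$ consists of the predictable $\nu$ with $\nu\sigma\in\mathcal H$ and $\nu\gamma<1$. The set $\mathcal A_d$ consists of the families $\pi$ with $\int_\theta^T|\pi_t(\theta)\sigma^d_t(\theta)|^2dt<\infty$ a.s. for each $\theta$.

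This is the split form in which [JP] write strategies in the enlarged filtration. Where they impose a condition at $\theta=\tau$, (1) gives it for almost every $\theta$, and null sets of $\theta$ affect neither side of (3).

The wealth before default, and just after a default at $\theta$, are given by
$$dX^\nu_t=X^\nu_t\nu_t(\mu_t\,dt+\sigma_t\,dW_t),\quad X_0^\nu=x_0>0,\qquad \xi^\nu_\theta=X^\nu_\theta(1-\nu_\theta\gamma_\theta).$$
For $h\in\mathcal H$ write
$$\mathcal E^\theta_t(h)=\exp\Big(\int_\theta^t h_s\,dW_s+\int_\theta^t\big(h_s\lambda_s(\theta)-\tfrac12h_s^2\big)\,ds\Big). \tag{2}$$
After default, wealth grows by the factor $R^\pi(\theta)=\mathcal E^\theta_T(\pi(\theta)\sigma^d(\theta))$. The terminal wealth is therefore
$$X_T=X_T^\nu\,1_{\{\tau>T\}}+\xi^\nu_\tau R^\pi(\tau)\,1_{\{\tau\le T\}}.$$
As usual, this formula uses a jointly measurable version of $R^\pi$. By (1), the choice of version does not matter.

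For $\mathcal F_\theta$-measurable $\xi>0$, define
$$J_\theta(\xi,R)=E\big[\alpha(\theta)U(\xi R)\mid\mathcal F_\theta\big],\qquad V_\theta(\xi)=\operatorname*{ess\,sup}_{h\in\mathcal H}J_\theta\big(\xi,\mathcal E_T^\theta(h)\big).$$
Since $\sigma^d>0$, the supremum covers exactly the admissible controls on $(\theta,T]$. For constant $x$, $V_\theta(x)$ is thus the after-default value $V^d_\theta(x)$ of [JP]. An integral or conditional expectation of the form $\infty-\infty$ is read as $-\infty$.

**Theorem 1** (Jiao–Pham). *Let $U:(0,\infty)\to\mathbb R$ be concave and nondecreasing. Suppose that $V_\theta(x)<\infty$ a.s. for all $\theta\in[0,T]$ and $x>0$. Then $v:=\sup_{(\nu,\pi)}E\,U(X_T)$ satisfies*
$$v=\sup_{\nu\in\mathcal A_{\mathbb F}}B(\nu),\qquad B(\nu):=E\Big[G\,U(X_T^\nu)+\int_0^TV_\theta(\xi^\nu_\theta)\,d\theta\Big]. \tag{3}$$

The proof also shows that the integrand in (3) has a predictable version.

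### Three routine facts

**Pooling.** Let $X,X'$ be wealth processes with stock proportions $\eta,\eta'$, and let $a,b>0$. Then $aX+bX'$ is the wealth process with proportion $(aX_-\eta+bX'_-\eta')/(aX_-+bX'_-)$. This is a pointwise convex combination of $\eta$ and $\eta'$, so it is admissible. In particular, we may pool with cash.

**Measurability.** If $\Phi\ge0$ is $\mathcal F_T\otimes\mathcal B$-measurable, then $\theta\mapsto E[\Phi(\theta)\mid\mathcal F_\theta]$ has a predictable version. This holds for $\Phi=1_A(\omega)1_I(\theta)$ because Brownian martingales are continuous. Also, if $N$ is predictable, then $(t,\theta)\mapsto N_{t\wedge\theta}$ is a family, as is clear for continuous $N$. Both statements extend by the monotone class theorem.

**Random capital.** In [JP], $V_\theta(\xi)$ means $V_\theta(x)$ evaluated at $x=\xi$. This agrees with our definition. Indeed, on the positive rationals $V_\theta$ is a.s. finite, nondecreasing and, by pooling, concave. It therefore extends continuously to $(0,\infty)$. For rational $r,r'$ we have $V_\theta(r)\le V_\theta(\xi)\le V_\theta(r')$ a.s. on $\{r\le\xi\le r'\}$. So $V_\theta(\xi)$ equals this extension evaluated at $\xi$, and in particular it is finite.

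## 3. Proof of Theorem 1

### The menu

Up to null sets, $\mathcal P$ is generated by the map $(t,\omega)\mapsto(t,W_{\cdot\wedge t})$, so it is countably generated. Hence $L^2(\mathcal P,dt\otimes dP)$ has a countable dense subset $D$. Enumerate $D\times\{\frac12,\frac13,\dots\}$ as $(h^n,\delta_n)_{n\ge1}$, and put
$$R^n(\theta)=\delta_n+(1-\delta_n)\,\mathcal E^\theta_T(h^n).$$
In words: at default, set aside the fraction $\delta_n$ as cash and invest the rest with volatility $h^n$. By pooling, $R^n$ is the growth factor of
$$\pi^n_t(\theta)=\frac{h^n_t}{\sigma^d_t(\theta)}\cdot\frac{(1-\delta_n)\mathcal E_t^\theta(h^n)}{\delta_n+(1-\delta_n)\mathcal E^\theta_t(h^n)}.$$
This is jointly measurable, since $\int_\theta^th^n\,dW$ is an increment of a single continuous process. So $\pi^n\in\mathcal A_d$.

**Lemma 2.** *For every $\theta$ and every $\mathcal F_\theta$-measurable $\xi>0$,*
$$V_\theta(\xi)=\sup_nJ_\theta\big(\xi,R^n(\theta)\big)\quad\text{a.s.} \tag{4}$$

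*Proof.* The inequality $\ge$ holds because each $\pi^n$ is admissible. For the converse, let $h\in\mathcal H$ and $R=\mathcal E_T^\theta(h)$. By stopping $h$ and using the density of $D$, choose $g_j\in D$ with $\int_0^T(g_j-h)^2dt\to0$ in probability. Then $R_j:=\mathcal E^\theta_T(g_j)\to R$ in probability: in (2), the stochastic integrals converge by continuity of the Itô integral, and the Lebesgue integrals by Cauchy–Schwarz. Pass to an a.s. convergent subsequence. For $\delta\in\{\frac12,\frac13,\dots\}$ we have $U(\xi(\delta+(1-\delta)R_j))\ge U(\delta\xi)$, and $J_\theta(\xi,\delta)$ is finite. The conditional Fatou lemma, followed by concavity, therefore gives
$$\begin{aligned}\sup_nJ_\theta(\xi,R^n(\theta))&\ge\liminf_jJ_\theta\big(\xi,\delta+(1-\delta)R_j\big)\\&\ge J_\theta\big(\xi,\delta+(1-\delta)R\big)\ \ge\ \delta J_\theta(\xi,1)+(1-\delta)J_\theta(\xi,R).\end{aligned} \tag{5}$$
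Let $\delta\to0$ and take the essential supremum over $h$. ∎

### The decomposition

For $\nu\in\mathcal A_{\mathbb F}$, take predictable versions of $J^n_\theta:=J_\theta(\xi^\nu_\theta,R^n(\theta))$. By (4), $\sup_nJ^n_\theta$ is a predictable version of $V_\theta(\xi_\theta^\nu)$.

Apply (1) and the tower property to the positive and negative parts of $U$. Whenever $U(X_T)^+$ or $U(X_T)^-$ is integrable, subtracting gives
$$E\,U(X_T)=E\Big[G\,U(X^\nu_T)+\int_0^TJ_\theta\big(\xi^\nu_\theta,R^\pi(\theta)\big)\,d\theta\Big]. \tag{6}$$

*Proof that $v\le\sup B$.* Only strategies with $U(X_T)^-$ integrable matter. For these, (6) and $J_\theta\le V_\theta$ give $E\,U(X_T)\le B(\nu)$.

*Proof that $v\ge\sup B$.* We may assume $v<\infty$. Then (6) applies to every strategy. Indeed, $(x_0+X_T)/2$ is a terminal wealth, by pooling. Its utility is bounded below, hence integrable, and it dominates $(U(x_0)+U(X_T))/2$. So $U(X_T)^+$ is integrable.

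Fix $\nu$ and $\varepsilon>0$, and take the first good item on the menu:
$$N_\theta=\min\{n:\ J^n_\theta>V_\theta(\xi^\nu_\theta)-\varepsilon\},\qquad \pi_t(\theta)=\pi_t^{N_\theta}(\theta)\quad(t>\theta).$$
For each $\theta$ such an $n$ exists a.s., by (4) and the finiteness of $V_\theta$. Where it does not, put $N_\theta=1$. The process $N$ is predictable, so $\pi\in\mathcal A_d$. Since $N_\theta$ is $\mathcal F_\theta$-measurable, we have $R^\pi(\theta)=R^{N_\theta}(\theta)$ and
$$J_\theta\big(\xi^\nu_\theta,R^\pi(\theta)\big)=J_\theta^{N_\theta}>V_\theta(\xi^\nu_\theta)-\varepsilon\quad\text{a.s.}$$
Now (6) gives $v\ge B(\nu)-\varepsilon T$. As $\varepsilon$ and $\nu$ are arbitrary, Theorem 1 follows. ∎

**Remark (optimal strategies).** If $v<\infty$ and $(\nu,\pi)$ is optimal, then $E\,U(X_T)\le B(\nu)\le v$ are equalities. So $\nu$ maximizes $B$, and $\pi(\theta)$ attains $V_\theta(\xi_\theta^\nu)$ for almost every $\theta$. This is the switching rule of [JP, Remark 3.1].

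**Remark (why the cash is there).** Expected utility is not lower semicontinuous in $h$, so density alone does not prove (4). Take $\lambda=0$, deterministic $\alpha$, and $U(x)=-1/x$. Let $g_j=j\,1_{A_j}1_{(T/2,T]}$, where $A_j\in\mathcal F_{T/2}$ has probability $j^{-3}$. Then $g_j\to0$ in $L^2$, but
$$E\,U(\mathcal E_T^0(g_j))\le-j^{-3}e^{j^2T/2}\to-\infty.$$

## 4. Supplement: the BSDE for power utility

This section is not needed for Theorem 1. Of the other two theorems in [JP], Theorem 4.1 is the classical complete-market martingale method, which we neither use nor reprove. Theorem 4.2 characterizes the before-default value by a BSDE. Its proof there uses the dynamic programming principle, Komlós's lemma, the Doob–Meyer decomposition and measurable selection.

The proof below needs none of these. It also removes the hypothesis $\int_0^T|K_t/\sigma_t|^{2p/(2-p)}dt<\infty$, which [JP] impose for the pointwise statements. The improvement argument in Step 2 follows Nutz [N, Section 3], with rational constants in place of his measurable maximizing sequence.

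Let $U(x)=x^p/p$ with $p<1$, $p\neq0$, and normalize $x_0=1$. By homogeneity, $V_\theta(x)=k_\theta x^p/p$ with $k\ge0$ finite and predictable. In the notation of [JP], $k=K^p$.

As in [JP, Section 4.2], we take as given that $v<\infty$ and that some $\hat\nu$ maximizes $B$. They obtain this maximizer from Kramkov and Schachermayer [KS] before stating their theorem.

Define
$$C^\nu_t=\int_0^tk_s(\xi_s^\nu)^p\,ds,\qquad \Gamma^\nu=\frac{G(X_T^\nu)^p+C_T^\nu}{p},\qquad \Xi^\nu_t(y)=\frac{(X_t^\nu)^py_t+C_t^\nu}{p},$$
$$Y^\nu_t=(X^\nu_t)^{-p}\,E\Big[G(X_T^\nu)^p+\int_t^Tk_s(\xi^\nu_s)^p\,ds\,\Big|\,\mathcal F_t\Big],\qquad Y_t=p\operatorname*{ess\,sup}_\nu\frac{Y_t^\nu}{p}.$$
The variable $Y_t^\nu$ depends only on the restriction of $\nu$ to $(t,T]$. Moreover $\Gamma^\nu$ has constant sign, $B(\nu)=E\Gamma^\nu$, and
$$\Xi_t^\nu(Y^\nu)=E[\Gamma^\nu\mid\mathcal F_t]. \tag{7}$$
Let $L^b_+$ be the set of nonnegative càdlàg adapted processes $y$ such that $\Xi^\nu(y)$ is bounded below by a martingale whenever $B(\nu)>-\infty$. For $a\gamma_t<1$, put
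$$F_t(a;y,z)=(\mu_ty+\sigma_tz)a-\frac{1-p}{2}\,y\sigma_t^2a^2+k_t\frac{(1-a\gamma_t)^p}{p}.$$
Pointwise statements about integrands are meant $dt\otimes dP$-a.e.

**Theorem 3.** *The process $Y$ has a continuous, strictly positive version in $L_+^b$. For some $\phi\in\mathcal H$,*
$$dY_t=-p\sup_{a\gamma_t<1}F_t(a;Y_t,\phi_t)\,dt+\phi_t\,dW_t,\qquad Y_T=G, \tag{8}$$
*and $\hat\nu_t$ is the unique maximizer. Among the solutions in $L^b_+$, $Y$ is the smallest if $p>0$ and the largest if $p<0$. The same holds if the supremum in (8) is replaced by the essential supremum of $F_t(\nu_t;Y_t,\phi_t)$ over strategies with $B(\nu)>-\infty$.*

*Finally, let $c=(1-p)Y\sigma^2$, $m=(\mu Y+\sigma\phi)/c$ and $\pi^M=\min(m,1/\gamma)$. Then $\hat\nu=\pi^M$ where $\gamma=0$, and elsewhere*
$$\pi^M-(\gamma^pk/c)^{1/(2-p)}\le\hat\nu\le\pi^M. \tag{9}$$

*Proof.* If $dy=b\,dt+z\,dW$ and $C_T^\nu<\infty$ a.s., Itô's formula gives
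$$d\,\Xi^\nu(y)=(X^\nu)^p\Big[\big(b/p+F(\nu;y,z)\big)\,dt+\big(z/p+\nu\sigma y\big)\,dW\Big]. \tag{10}$$

**Step 1: the dynamics of $Y$.** We have $Y_t=Y_t^{\hat\nu}$ a.s. Otherwise, for some $\nu$, the event $\{Y^\nu_t/p>Y^{\hat\nu}_t/p\}$ has positive probability. Switching from $\hat\nu$ to $\nu$ at time $t$ on that event would increase $B$, by (7).

Since $v\ge U(1)$ is finite, $\Gamma^{\hat\nu}$ is integrable. By (7), $\Xi^{\hat\nu}(Y)$ is a Brownian martingale. Martingale representation and Itô's formula give a continuous version of $Y$ with $dY=b\,dt+\phi\,dW$, $\phi\in\mathcal H$ and $Y_T=G$. By (10), $b=-pF(\hat\nu;Y,\phi)$.

The process $(X^{\hat\nu})^pY$ dominates the strictly positive martingale $E[G(X_T^{\hat\nu})^p\mid\mathcal F_t]$, so $Y>0$. Also $\Xi^\nu(Y)\ge\Xi^\nu(Y^\nu)$, so $Y\in L_+^b$ by (7).

**Step 2: pointwise optimality.** Write $F(a)=F(a;Y,\phi)$. For rational $r$, let
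$$A=\{r\gamma<1,\ F(r)>F(\hat\nu)\},\qquad \nu=r1_A+\hat\nu1_{A^c}\in\mathcal A_{\mathbb F}.$$
Then $C_T^\nu<\infty$ a.s. For $p>0$ this follows from $B(\nu)\le v$. For $p<0$ it follows from
$$0\ge k(1-\nu\gamma)^p/p\ge F(\hat\nu)-(\mu Y+\sigma\phi)\nu,$$
whose right side is a.s. integrable in time.

Let $\rho\le T$ be a stopping time that reduces the local martingale part of $\Xi^\nu(Y)$. By optional sampling in (7) for $\hat\nu$, following $\nu$ until $\rho$ and $\hat\nu$ afterwards has value $E\,\Xi_\rho^\nu(Y)$. Hence (10) gives
$$v\ge E\,\Xi^\nu_\rho(Y)=v+E\int_0^\rho(X^\nu)^p\big(F(\nu)-F(\hat\nu)\big)\,dt.$$
Letting $\rho\uparrow T$ shows that $A$ is null. As $F$ is continuous and strictly concave in $a$, $\hat\nu$ is its unique maximizer. This proves (8). Since $\hat\nu$ is itself a strategy, the essential-supremum form follows too.

**Step 3: extremality.** Let $(\tilde Y,\tilde\phi)\in L_+^b\times\mathcal H$ solve either form of (8). By (10), $\Xi^{\hat\nu}(\tilde Y)$ is a local supermartingale. It is bounded below by a martingale, so it is a supermartingale. Its terminal value is $\Gamma^{\hat\nu}$, and therefore $\Xi^{\hat\nu}(\tilde Y)\ge\Xi^{\hat\nu}(Y)$. That is, $\tilde Y/p\ge Y/p$.

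**Step 4: the bounds.** The first-order condition reads
$$c\,(m-\hat\nu)(1-\gamma\hat\nu)^{1-p}=\gamma k.$$
If $\gamma=0$, it gives $\hat\nu=m=\pi^M$. Otherwise $d=\pi^M-\hat\nu$ satisfies $0\le d\le m-\hat\nu$ and $\gamma d\le1-\gamma\hat\nu$. Hence $c\,d\,(\gamma d)^{1-p}\le\gamma k$, which is (9). ∎
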